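\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\acd}{\operatorname{acd}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title[Average character degrees]{Average character degrees and $p$-nilpotence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C15}
\keywords{character degrees, $p$-nilpotence, averages}

\begin{abstract}
Lewis showed that, for an odd prime $p$, a solvable group is $p$-nilpotent when its irreducible characters of $p'$-degree have average degree less than $2(p+1)/(p+3)$. We give a short direct proof of his main theorem, including its versions for fields of values and for groups of odd order. We also obtain the bound $2(p+1)/(p+3)$ for all finite groups without using the classification of finite simple groups.
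\end{abstract}

\maketitle

\section{Introduction}

All groups in this note are finite. Given a group $G$, a prime $p$ and a subfield $k$ of $\CC$, let $\Irr_{k,p'}(G)$ consist of the irreducible characters of $G$ that take their values in $k$ and have degree prime to $p$, and put
$$
\acd_{k,p'}(G)=\frac{1}{|\Irr_{k,p'}(G)|}\sum_{\chi\in\Irr_{k,p'}(G)}\chi(1).
$$
We omit $k$ when $k=\CC$, and we omit $p'$ when no condition is placed on the degrees. The field generated by the $p$th roots of unity is denoted by $\QQ_p$.

Work of Magaard and Tong-Viet \cite{MaTV}, of Isaacs, Loukaki and Moret\'o \cite{ILM}, and of Moret\'o and Hung \cite{MoNg} established that a small value of $\acd(G)$ forces $G$ to be solvable. Hung then found in Theorem 1.1 of \cite{hung} that a small value of $\acd_{p'}(G)$ forces $G$ to be $p$-nilpotent. He obtained the sharp bound for $p=2$ and predicted the sharp bound for odd $p$. Lewis confirmed the prediction in Theorem 1.1 and Corollary 1.2 of \cite{lewis}. Together, their results read as follows.

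\begin{theorem}\label{first}
A group $G$ is $p$-nilpotent if $p$ is odd and $\acd_{p'}(G)<2(p+1)/(p+3)$, or if $p=2$ and $\acd_{2'}(G)<3/2$.
\end{theorem}

The groups $D_{2p}$ and $A_4$ attain these bounds. In Theorems 1.3 and 1.4 of \cite{lewis}, Lewis went on to restrict the field of values.

\begin{theorem}\label{second}
Suppose that $G$ is solvable.
\begin{enumerate}
\item If any of $\acd_{\QQ,2'}(G)$, $\acd_{\QQ}(G)$, $\acd_{\RR,2'}(G)$, $\acd_{\RR}(G)$ is less than $2$, then $G$ is $2$-nilpotent.
\item If $p$ is odd and $\acd_{\QQ_p,p'}(G)$ or $\acd_{\QQ_p}(G)$ is less than $2(p+1)/(p+3)$, then $G$ is $p$-nilpotent.
\end{enumerate}
\end{theorem}

Here the extremal examples are $S_4$ and $D_{2p}$. Theorem 1.5 of \cite{lewis} gives larger bounds when $|G|$ is odd.

\begin{theorem}\label{third}
Suppose that $|G|$ and $p$ are odd. Each of the following implies that $G$ is $p$-nilpotent:
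\begin{enumerate}
\item $p=7$ and $\acd_{7'}(G)<9/5$,
\item $p\ne7$ and $\acd_{p'}(G)<2$,
\item $\acd_{\QQ_p,p'}(G)<2$ or $\acd_{\QQ_p}(G)<2$.
\end{enumerate}
\end{theorem}

For solvable groups, all of Lewis's results come from one main theorem, Theorem 4.1 of \cite{lewis}. His proof is an induction that leads to a faithful irreducible semidirect product $VH$. It requires a comparison of averages under central quotients, a case analysis for abelian $H$, and a count for nonabelian $H$ in which $S_3$ is treated separately. Elsharif and Lewis \cite{EL} later followed the same plan to sharpen the odd order bounds; we do not consider their refinements here.

We prove Lewis's main theorem in Sections 2--4, using only the Schur--Zassenhaus theorem and the Clifford correspondence. We take one chief factor, build characters above it, and multiply them by the linear characters of $G$ itself. The count takes place in $G$, so no averages of quotients have to be compared and the action need not be faithful. A divisibility remark takes the place of the analysis of nonabelian $H$, and one inequality gives all of the bounds.

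Some ingredients are taken from earlier work. The use of a complemented abelian chief factor, found by the Frattini argument, comes from \cite{hung} and \cite{lewis}. Linear characters are weighed against the characters above a single orbit in Proposition 3.2 of \cite{hung} and in Theorem 3.3 of \cite{lewis}. The fraction in Lemma \ref{count} below is the average degree of a Frobenius group, as computed in Lemma 3.1 of \cite{lewis}. No result of those papers is used in our proofs.

In \cite{hung} and \cite{lewis}, nonsolvable groups are excluded by Hung's solvability criteria, which depend on the classification of finite simple groups. In Section 5, we prove Theorem \ref{first} for all groups from the same inequality and a classical theorem of Tate. We know of no earlier proof that avoids the classification. As Lewis notes, Theorem 10.2 of \cite{hung} removes the solvability hypothesis from Theorem \ref{second}; we have no substitute for that step.

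\section{One inequality}

From now on, $\Lambda$ denotes the group of linear characters of $G$ with values in $k$, and $m=|\Lambda|$. If $A$ is the intersection of the kernels of these characters, then $G'\le A$ and $\Lambda=\Irr(G/A)$. Our only estimate on averages is the following.

\begin{lemma}\label{count}
Let $d\ge2$ and $n\ge1$ be integers such that $\Irr_{k,p'}(G)$ has at least $nm/d$ members of degree $d$. Suppose that $a=\acd_{k,p'}(G)$ is less than $2$. Then
$$
a\ge\frac{d(n+1)}{n+d}\qquad\text{and}\qquad(d-2)(n-1)\le1.
$$
If also $nd\ge p-1$, then $a\ge2(p+1)/(p+3)$.
\end{lemma}

\begin{proof}
The numbers $\chi(1)-a$ for $\chi\in\Irr_{k,p'}(G)$ add up to $0$. They equal $1-a$ for the $m$ linear characters and are positive for all the others. Hence $m(a-1)\ge(nm/d)(d-a)$, which is the first inequality. As $a<2$, we get $d(n+1)<2(n+d)$, that is, $(d-2)(n-1)<2$. Finally,
$$
d(n+1)(nd+4)-2(nd+2)(n+d)=n(d-2)(nd-d+2)\ge0.
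$$
Thus $a\ge 2(nd+2)/(nd+4)=2-4/(nd+4)$. When $nd\ge p-1$, this is at least $2-4/(p+3)=2(p+1)/(p+3)$.
\end{proof}

We will produce characters with the Clifford correspondence (Theorem 6.11 of \cite{text}). It states that if $N$ is normal in $G$ and $\alpha\in\Irr(N)$ has stabilizer $T$, then induction is a bijection from the irreducible characters of $T$ above $\alpha$ to those of $G$ above $\alpha$.

\section{Split chief factors}

We first locate the chief factor. The argument is standard, but it is important for us that the factor lies below $G'$.

\begin{lemma}\label{factor}
Suppose that $G$ is $p$-solvable and not $p$-nilpotent. Then $G$ has a noncentral chief factor $N/M$ that is an elementary abelian $p$-group, with $N\le G'$, and a subgroup $H$ with $NH=G$ and $N\cap H=M$.
\end{lemma}

\begin{proof}
Among the normal subgroups of $G$ inside $G'$ with $p$-nilpotent quotient, let $N$ be minimal. Then $N>1$, and we choose a chief factor $N/M$. Since $G/M$ is not $p$-nilpotent, we may assume that $M=1$. Let $K/N$ be the normal $p$-complement of $G/N$. As $K$ is not a normal $p$-complement of $G$, the prime $p$ divides $|N|$, so $N$ is an elementary abelian $p$-group.

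By the Schur--Zassenhaus theorem, $N$ has a complement $Q$ in $K$, unique up to conjugacy. The Frattini argument gives $G=NH$ with $H=N_G(Q)$. Now $Q$ is a $p$-complement of $G$, so it is not normal, and therefore $N\not\le H$. In particular, $N$ is not central. Also, $N\cap H$ is proper in $N$ and normal in $NH=G$, so it is trivial.
\end{proof}

The next result is the heart of the proof.

\begin{theorem}\label{characters}
Suppose that $G$ is $p$-solvable and not $p$-nilpotent, that $k\supseteq\QQ_p$, and that $\acd_{k,p'}(G)<2$. Then there are integers $d\ge2$ and $n\ge1$ such that $d$ divides $m$, the number $nd+1$ is a power of $p$, and $\Irr_{k,p'}(G)$ has at least $nm/d$ members of degree $d$.
\end{theorem}

\begin{proof}
Take $N$, $M$ and $H$ from Lemma \ref{factor}, and let $W=\Irr(N/M)$. This is the dual of $N/M$, so $G$ acts irreducibly and nontrivially on $W$. Since $p$ does not divide $|W|-1$, some nonprincipal $\alpha\in W$ lies in an orbit whose length $d$ is prime to $p$, and $d\ge2$ because $G$ fixes no nonprincipal member of $W$.

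Let $T$ be the stabilizer of $\alpha$ in $G$, so that $T=N(H\cap T)$. Setting $\nu(xh)=\alpha(x)$ for $x\in N$ and $h\in H\cap T$ extends $\alpha$ to a linear character $\nu$ of $T$ with values in $\QQ_p$. Each $\mu\in\Lambda$ is trivial on $N\le G'$, so $\nu\mu_T$ also extends $\alpha$. The kernel of the restriction map $\mu\mapsto\mu_T$ on $\Lambda$ has order $s=|G:TA|$. By the Clifford correspondence, the characters $(\nu\mu_T)^G$ give
\begin{equation}\label{above}
\text{$m/s$ members of $\Irr_{k,p'}(G)$ of degree $d$ lying above $\alpha$.}
\end{equation}

We claim that $A\le T$. If not, then $d/s=|TA:T|$ is a divisor of $d$ larger than $1$, and Lemma \ref{count} with $n=d/s$ yields $(d-2)(d/s-1)\le1$. This forces $d=2$. But a subgroup of index $2$ is the kernel of a rational linear character, and so it contains $A$. The claim follows. Thus $s=d$, and $d$ divides $|G:A|=m$.

Every subgroup containing $A$ is normal in $G$. By irreducibility, a normal subgroup that fixes one nonprincipal member of $W$ fixes all of $W$. Hence $T$ fixes every nonprincipal $\beta\in W$. The stabilizer of $\beta$ then contains $A$, so it fixes $\alpha$ in turn and must equal $T$. Therefore the nonprincipal members of $W$ fall into $n=(|W|-1)/d$ orbits, each with stabilizer $T$. Statement \eqref{above} applies to each of these orbits, and different orbits lie under different characters of $G$. This gives the required $nm/d$ characters.
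\end{proof}

\section{Main Theorem}

We can now read off Theorem 4.1 of \cite{lewis}. It is stated there for solvable groups, but $p$-solvability is all that we need.

\begin{theorem}\label{main}
Let $p$ be a prime, let $\QQ_p\subseteq k\subseteq\CC$, and let $G$ be $p$-solvable. Write $a=\acd_{k,p'}(G)$. Then $G$ is $p$-nilpotent in each of the following cases:
\begin{enumerate}
\item $p$ is odd and $a<2(p+1)/(p+3)$;
\item $p=2$, $k=\QQ$ and $a<2$;
\item $p=7$, $|G|$ is odd, $k\supseteq\QQ_3$ and $a<9/5$;
\item $p=7$, $|G|$ is odd, $k\not\supseteq\QQ_3$ and $a<2$;
\item $p\notin\{2,7\}$, $|G|$ is odd and $a<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $G$ is not $p$-nilpotent. In every case $a<2$, so Theorem \ref{characters} provides integers $d$ and $n$ to which Lemma \ref{count} applies. Since $nd\ge p-1$, we have $a\ge2(p+1)/(p+3)$, which excludes (1). In case (2), $m$ is a power of $2$, while its divisor $d>1$ is odd. This is impossible.

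In the other cases, $d$ is odd because it divides $m$, and $n$ is even because $nd+1$ is odd. So $(d-2)(n-1)\le1$ forces $d=3$ and $n=2$. Then $nd+1=7$ gives $p=7$, which excludes (5). As $3$ divides $m$, some member of $\Lambda$ has order $3$, which excludes (4). Finally, $a\ge d(n+1)/(n+d)=9/5$, which excludes (3).
\end{proof}

For solvable $G$ and odd $p$, Theorem \ref{first} is case (1) with $k=\CC$. For the other consequences, note that an average below $2$ cannot increase when we discard nonlinear characters. In this way we pass from $\acd_k(G)$ to $\acd_{k,p'}(G)$, and also from $\acd_{\RR,2'}(G)$ to $\acd_{\QQ,2'}(G)$, since real linear characters are rational. Theorem \ref{second} therefore follows from cases (2) and (1). Groups of odd order are solvable by the Feit--Thompson theorem and $\QQ_3\not\subseteq\QQ_7$, so Theorem \ref{third} follows from cases (3)--(5) with $k=\CC$ or $k=\QQ_p$.

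\section{Arbitrary groups}

In this section, which is independent of Sections 3 and 4, we take $k=\CC$ and make no solvability assumption. Now $\Lambda=\Irr(G/G')$, and this group acts on $\Irr_{p'}(G)$ by multiplication. The role of the chief factor is played by a Sylow $p$-subgroup $P$ of $G$.

\begin{lemma}\label{sylow}
Every linear character $\lambda$ of $P$ lies under some $\chi\in\Irr_{p'}(G)$ whose $\Lambda$-orbit has at least $m/\chi(1)$ members.
\end{lemma}

\begin{proof}
Let $L=N_G(P)$, let $T$ be the stabilizer of $\lambda$ in $L$, and put $t=|L:T|$. By the Schur--Zassenhaus theorem, $T$ splits over $P$, so $\lambda$ extends to a linear character $\nu$ of $T$. The degree of $\nu^G$ is prime to $p$, so $\nu^G$ has a constituent $\chi\in\Irr_{p'}(G)$. Let $S$ be the stabilizer of $\chi$ in $\Lambda$. We must show that $|S|\le\chi(1)$.

Let $\mu\in S$. Taking determinants in $\chi\mu=\chi$ shows that $\mu^{\chi(1)}=1_G$, so $\mu$ is trivial on $P$. Thus $\nu\mu_T$ extends $\lambda$, and it lies under $\chi\mu=\chi$. By the Clifford correspondence and Frobenius reciprocity, $(\nu\mu_T)^L$ is an irreducible constituent of $\chi_L$ of degree $t$, and different restrictions $\mu_T$ give different constituents.

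The Frattini argument in the normal subgroup $G'P$ gives $G=G'L$. Hence the number of members of $\Lambda$ that are trivial on $T$ is $|G:G'T|\le t$. It follows that $S$ has at least $|S|/t$ different restrictions to $T$, and so $\chi(1)\ge t\cdot|S|/t=|S|$.
\end{proof}

We also need Tate's theorem (\cite{tate}; Satz IV.4.7 of \cite{huppert}): if $K$ is normal in $G$ and $P\cap K$ lies in the Frattini subgroup $\Phi(P)$, then $K$ is $p$-nilpotent.

\begin{proof}[Proof of Theorem \ref{first}]
Suppose that $G$ is not $p$-nilpotent. We may assume that $\acd_{p'}(G)<2$. Let $K=O^p(G)$ and $D=P\cap K$. A normal $p$-complement of $K$ would be one for $G$, so $D\not\le\Phi(P)$ by Tate's theorem. Thus $P$ has a linear character $\lambda$ of order $p$ that is nontrivial on $D$. On the other hand, every member of $\Lambda$ is trivial on $D$, because $K$ has no nontrivial $p$-quotient. The character $\chi$ given by Lemma \ref{sylow} therefore has degree $d\ge2$.

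For $1\le j\le p-1$, choose a Galois conjugate $\chi_j$ of $\chi$ lying above $\lambda^j$. Each $\chi_j$ has degree $d$ and lies in a $\Lambda$-orbit of size at least $m/d$. Let $n$ be the number of different orbits that occur. The characters in one orbit have a common restriction to $D$, with at most $d$ irreducible constituents, while the $p-1$ characters $(\lambda^j)_D$ are distinct. Hence $nd\ge p-1$, and Lemma \ref{count} gives $\acd_{p'}(G)\ge2(p+1)/(p+3)$. If $p=2$, then $n=1$ and $d\ge3$, and the same lemma gives $\acd_{2'}(G)\ge2d/(d+1)\ge3/2$. In either case, the hypothesis is contradicted.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EL} R. Elsharif and M. L. Lewis, The average of some irreducible character degrees, arXiv:2203.12704.

\bibitem{hung} N. N. Hung, Characters of $p'$-degree and Thompson's character degree theorem, \emph{Rev. Mat. Iberoam.} \textbf{33} (2017), 117--138. Numbering as in arXiv:1506.06450.

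\bibitem{huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{text} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{ILM} I. M. Isaacs, M. Loukaki and A. Moret\'o, The average degree of an irreducible character of a finite group, \emph{Israel J. Math.} \textbf{197} (2013), 55--67.

\bibitem{lewis} M. L. Lewis, Variations on average character degrees and $p$-nilpotence, \emph{Israel J. Math.} \textbf{215} (2016), 749--764. Numbering as in arXiv:1507.00309 (July 2015).

\bibitem{MaTV} K. Magaard and H. P. Tong-Viet, Character degree sums in finite nonsolvable groups, \emph{J. Group Theory} \textbf{14} (2011), 53--57.

\bibitem{MoNg} A. Moret\'o and H. N. Nguyen, On the average character degree of finite groups, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014), 454--462.

\bibitem{tate} J. Tate, Nilpotent quotient groups, \emph{Topology} \textbf{3} (1964), suppl. 1, 109--111.

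\end{thebibliography}

\end{document}
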